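\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\tilde n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\CONGEST}{\mathsf{CONGEST}}

\title{Low-Diameter Decompositions in Optimal Time\\ with Small Messages or Superpolynomially Small Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give two distributed algorithms for low-diameter decomposition. The first works in the $\CONGEST$ model. In the optimal $O(\frac{\log n}{\eps})$ rounds, it computes non-adjacent clusters of strong diameter $O(\frac{\log n}{\eps})$ that contain all but $\eps n$ vertices with high probability. This answers a question of Chang and Li [PODC 2023], whose algorithm uses unbounded messages and $O(\frac{\log^3(1/\eps)\log n}{\eps})$ rounds.

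The second works in the $\LOCAL$ model and has error probability $\delta$ after $O(\frac{\log n+(\log\log(1/\delta))^5}{\eps})$ rounds. We obtain the same bound for $(1\pm\eps)$-approximation of all packing and covering integer linear programs. Thus the optimal round complexity is attained even with error probability $2^{-2^{(\log n)^{1/5}}}$.
\end{abstract}

\section{Introduction}

We work in two synchronous message-passing models on an $n$-vertex graph $G=(V,E)$. In every round, each vertex computes locally and sends a message to each neighbor. Messages are unrestricted in the $\LOCAL$ model and have $O(\log n)$ bits in the $\CONGEST$ model. Vertices have private random bits. They know the parameters of the problem and a number $\nn$ with $n\le\nn\le n^{O(1)}$. All our round bounds are worst-case bounds.

\begin{definition}[Packing and covering problems]
Let $\mathbf A,\mathbf b,\mathbf w$ have non-negative entries. A packing problem maximizes $\mathbf w^\intercal\mathbf x$ over $\mathbf x\in\{0,1\}^n$ with $\mathbf{Ax}\le\mathbf b$. A covering problem minimizes $\mathbf w^\intercal\mathbf x$ over $\mathbf x\in\{0,1\}^n$ with $\mathbf{Ax}\ge\mathbf b$, and is assumed to be feasible.
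\end{definition}

The network of such an integer linear program (ILP) has a vertex for each variable. Two variables are adjacent if they occur in a common constraint. Each vertex knows its weight and its constraints.

\subsection{Low-Diameter Decomposition}

Let each vertex $v$ hold a weight $w(v)\ge0$. We write $w(S)=\sum_{v\in S}w(v)$ and $W=w(V)$.

\begin{definition}[Low-diameter decomposition]
An $(\eps,d)$ low-diameter decomposition consists of a set $D$ of deleted vertices with $w(D)\le\eps W$, and a partition of $V\setminus D$ into mutually non-adjacent clusters of weak diameter at most $d$, that is, with distances measured in $G$. It is \emph{strong} if each cluster induces a subgraph of diameter at most $d$.
\end{definition}

The classical algorithms \cite{LS,MPX,EN} achieve $d=O(\frac{\log n}{\eps})$ in $O(\frac{\log n}{\eps})$ rounds, but they bound the loss only in expectation. Chang and Li \cite{CL} exhibited graphs on which the algorithms of \cite{MPX,EN} lose almost everything with probability $\Omega(\eps)$.

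\subsection{State of the Art}

For unit weights, Chang and Li \cite{CL} computed an $(\eps,O(\frac{\log n}{\eps}))$ decomposition with high probability in $O(\frac{\log^3(1/\eps)\log n}{\eps})$ $\LOCAL$ rounds. Improving on \cite{GKM}, they approximated packing problems in the same time and covering problems in $O(\frac{(\log\log n+\log(1/\eps))^3\log n}{\eps})$ rounds. A reduction of Coiteux-Roy et al.\ \cite{CR} lowers the time for the decomposition to $O(\frac{\log(1/\eps)\log n}{\eps})$.

These results leave two gaps. The first concerns bandwidth. As noted in \cite{CL}, a direct $\CONGEST$ implementation loses another $\log n$ factor and gives only weak diameter. That paper asks for strong diameter $O(\frac{\log n}{\eps})$, with high probability, in $O(\frac{\log n}{\eps})$ $\CONGEST$ rounds.

The second concerns the error probability. The analysis in \cite{CL} rests on Chernoff bounds with logarithmic means, so reaching error $\delta$ in this way replaces $\log n$ by $\log(n/\delta)$. The deterministic algorithms of \cite{GGHIR,GG} never err, but their round complexity is about quadratic in $\log n$.

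\subsection{Our Contribution}

Our first theorem answers the question about $\CONGEST$.

\begin{theorem}[Small messages]\label{thm:congest}
Let $c\ge1$ be a constant, let $0<\eps<1$, and let the weights be integers bounded by $n^{O(1)}$. A strong $(\eps,O(\frac{\log n}{\eps}))$ low-diameter decomposition can be computed in $O(\frac{\log n}{\eps})$ $\CONGEST$ rounds with probability at least $1-n^{-c}$. Each cluster comes with a leader and a spanning tree of depth $O(\frac{\log n}{\eps})$. Moreover, each fixed vertex is deleted with probability at most $\eps$.
\end{theorem}

Taking $w(v)=\deg(v)$ and turning deleted vertices into singleton clusters gives the edge version as well: with high probability, at most $2\eps|E|$ edges join different clusters.

Our other two theorems make the dependence on $1/\delta$ polynomial in $\log\log(1/\delta)$. They allow arbitrary non-negative weights. For $0<\eps<1$ and $0<\delta\le1/4$, put
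\[
\Lambda:=\frac{\log n+(\log\log(1/\delta))^5}{\eps}.
\]

\begin{theorem}[Small error]\label{thm:local}
A strong $(\eps,O(\frac{\log n}{\eps}))$ low-diameter decomposition can be computed in $O(\Lambda)$ $\LOCAL$ rounds with probability at least $1-\delta$.
\end{theorem}

\begin{theorem}[Packing and covering problems]\label{thm:ilp}
A $(1-\eps)$-approximate solution of any packing problem, and a $(1+\eps)$-approximate solution of any covering problem, can be computed in $O(\Lambda)$ $\LOCAL$ rounds with probability at least $1-\delta$.
\end{theorem}

We have $\Lambda=O(\frac{\log n}{\eps})$ for all $\delta\ge2^{-2^{(\log n)^{1/5}}}$. This threshold is asymptotically smaller than $n^{-\log^a n}$ for every constant $a$.

The bound $O(\frac{\log n}{\eps})$ is optimal, for instance when $n^{-1/2}\le\eps\le\eps_0$ for a small constant $\eps_0$. Finding an independent set whose expected size is within $\eps n$ of the optimum takes $\Omega(\frac{\log n}{\eps})$ rounds \cite[Appendix B]{CL}. The bound carries over to decompositions in which vertices learn their leaders, since solving each cluster exactly increases the $\LOCAL$ round complexity by only a constant factor.

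\subsection{Our Method}

\subsubsection{Small Messages}

We start from the ball carving of Linial and Saks \cite{LS}, where a ball stops growing at each layer with probability $\eps$. The loss fails to concentrate when a ball stops at a heavy layer. We therefore sample vertices, about $\frac{\log n}{\eps}$ per neighborhood, and forbid stopping at a layer that contains a sample. This lengthens the radii by only $O(\frac{\log n}{\eps})$, and it makes stopping at a layer exponentially unlikely in the weight of that layer.

This gives weak diameter. For strong diameter, we run the algorithm of Elkin and Neiman \cite{EN} inside each cluster $O(\log n)$ times in parallel, using two bits per run and round. A second sample tells each cluster which run to keep.

\subsubsection{Small Error}

As in \cite{CS,CL}, we treat light and heavy neighborhoods separately. Light neighborhoods are handled by ball carving. The heavy ones are covered by balls of radius $R=\Theta(\Lambda)$ around centres that can be named locally with $h=O(\log\log(n/\delta))$ bits. We assign vertices to centres deterministically, one bit at a time, in the manner of \cite{AGLP,RG}. Fixing a bit is a minimum cut problem, which we approximate by a union of local minimizers.

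A direct implementation would pay about $R$ rounds per bit. The main new step is to let all $h$ bits share $O(R)$ rounds. We construct a pseudometric $\rho$ with two properties. First, $\rho$-distance $R$ implies graph distance $O(R)$. Second, there is a partition with small boundary whose parts have $\rho$-diameter $O(R/h)$, even though their graph diameter may be of order $R$. Each bit then depends only on a $\rho$-ball of radius $O(R/h)$, and these radii add up to $O(R)$. The second property comes from Maurey's empirical method \cite{Pis}, applied to the random partitions of C\u{a}linescu, Karloff, and Rabani \cite{CKR}.

\subsection{Additional Related Work}

Ghaffari and Kuhn \cite{GK} studied the trade-off between rounds and error probability for network decomposition, at unspecified polylogarithmic round complexity. Our weight estimates are a pipelined form of probabilistic counting \cite{FM,Coh}. The fact that adding a local minimizer never increases a submodular function is classical; see \cite{Top}. Our reduction for ILPs follows a reweighting idea that is described for packing in \cite[Section 4]{CL} and credited there to an anonymous reviewer. We replace its sampling by exact probabilities and extend it to covering.

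\subsection{Organization}

Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:congest}, \ref{sec:local}, and \ref{sec:ilp} prove Theorems~\ref{thm:congest}, \ref{thm:local}, and \ref{thm:ilp}, and Section~\ref{sec:open} discusses what remains open. The appendices prove two lemmas from Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

It suffices to prove the theorems with $O(\eps)$ in place of $\eps$, so we assume $\eps\le1/25$. We also assume $\eps\ge1/\nn$. Otherwise we may use $O(\nn)$ rounds, in which each connected component can form a single cluster or, in $\LOCAL$, solve its ILP exactly. We assume $W>0$, since all weight bounds are trivial otherwise. Vertices draw random identifiers, and a collision counts as an error.

\subsection{Notations}

We write $N^r(v)$ and $N^r(S)$ for the sets of vertices within distance $r$ of a vertex $v$ or a set $S$. For a family $\PP$ of disjoint vertex sets, $\mu_\PP(x)$ is the number of its members that meet $N^1(x)$. The \emph{volume} of $\PP$ is
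\[
\sum_{C\in\PP}w(N^1(C))=\sum_{x\in V}w(x)\mu_\PP(x).
\]

\subsection{Basic Tools}

\begin{lemma}[Source detection \cite{LP}]\label{lem:source}
Let $S\subseteq V$ be a set of sources, and let $d,\sigma$ be positive integers. In $d+\sigma$ $\CONGEST$ rounds, each vertex can deterministically learn the identifiers of, and its distances to, its $\sigma$ closest sources within distance $d$, or all such sources if there are fewer.
\end{lemma}

A source can attach $O(\log n)$ bits of data to its identifier. The next lemma is the algorithm of \cite{EN}, with an implementation of very low bandwidth.

\begin{lemma}\label{lem:EN}
Let $T=\lceil\eps^{-1}\ln(\nn/\eps)\rceil$. There is an algorithm that deletes each vertex with probability at most $3\eps$ and splits the other vertices into non-adjacent clusters, each with a leader and a spanning tree of depth at most $T$. Its outputs on different connected components are independent. With $b$-bit identifiers, it takes $O(T+b)$ rounds and uses messages of at most two bits.
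\end{lemma}

\begin{lemma}\label{lem:exposure}
Let $0<\gamma\le1/2$ and $\theta>0$. Consider a random process with a bounded number of steps. In step $i$, the history determines a number $a_i\ge0$, and the step then either \emph{stops} or \emph{passes}. Suppose that it stops with conditional probability at most $\gamma e^{-\theta a_i}$, and that the sum of $a_i$ over passing steps never exceeds $W$. Then the sum $X$ of $a_i$ over stopping steps satisfies $\Pr[X\ge2\gamma W+t/\theta]\le e^{-t}$ for all $t\ge0$.
\end{lemma}

\section{Low-Diameter Decompositions with Small Messages}\label{sec:congest}

In this section we prove Theorem~\ref{thm:congest}. Let $k=\Theta(\log\nn)$ be an odd integer with a sufficiently large leading constant. Put
\[
K:=\lceil k/\eps\rceil,\qquad R:=17K,\qquad\theta:=K/(8W).
\]
The number $\theta$ is used only in the analysis. Identifiers have $k$ bits, and ``with high probability'' means with error at most $\nn^{O(1)}e^{-\Omega(k)}$.

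\subsection{The Algorithm}

\subsubsection{Preparation for Sampling}

We perform $k$ independent trials in parallel. In a trial, each vertex $v$ draws $w(v)$ independent non-negative integers, each of which is at least $j$ with probability $2^{-j}$. Let $Y_v$ be their maximum, with $Y_v=0$ if $w(v)=0$.

The vertex keeps a counter $y_v$, initially $0$. In each of $k+5R$ rounds, it increments $y_v$ if $Y_v$ or the counter of a neighbor exceeds $y_v$, and it reports the increment with one bit. Finally it sets $\theta_v:=K/2^{\bar y_v}$, where $\bar y_v$ is the median of its $k$ counters.

\subsubsection{Phase 1}

\begin{enumerate}
\item Each vertex $v$ draws a Poisson number of \emph{tokens} with mean $\theta_vw(v)$.
\item A radius $r\ge0$ is \emph{admissible} for $u$ if no token is at distance exactly $r$ from $u$. The vertex $u$ scans its admissible radii in increasing order and stops at each one with probability $\eps$. Let $r_u$ be the radius at which it stops.
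\item The \emph{owner} of $v$ is the vertex $u$ of largest identifier with $\dist(u,v)\le r_u$. If $\dist(u,v)=r_u$, then $v$ is deleted.
\end{enumerate}
Let $D_1$ be the set of deleted vertices. A \emph{region} is the set of all undeleted vertices with a given owner. For a region $C$ with owner $u$, we write $\theta_C:=\theta_u$.

\subsubsection{Phase 2}

Run the algorithm of Lemma~\ref{lem:EN} on $G-D_1$ independently $k$ times, in parallel. Let $D^{(j)}$ be the set deleted by run $j$.

\subsubsection{Phase 3}

Discard the old tokens. Each vertex $v$ in a region $C$ draws a fresh Poisson number of tokens with mean $\theta_Cw(v)$. Let $z(A)$ be the number of tokens on a set $A$. The region $C$ \emph{accepts} run $j$ if
\[
z(D^{(j)}\cap C)\le6\eps\,z(C),
\]
and it adopts the clusters and trees of the first run that it accepts. Let $D_2$ be the set of vertices deleted by the adopted runs.

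\subsection{Analysis}

\begin{lemma}\label{lem:rates}
With high probability, every vertex $v$ has $\theta_v\ge\theta$ and $\theta_v\,w(N^{5R}(v))\le8K$.
\end{lemma}
\begin{proof}
By induction on $t$, after $t$ rounds we have $y_v\ge\min\{Y_u,\,t-\dist(u,v)\}$ for all $u$. Indeed, if $y_v$ is one below its next target, then $Y_v$ (when $u=v$) or the counter of a neighbor closer to $u$ already meets that target. With high probability, all $Y_u$ are at most $k$. At the end we then have
\[
\max_{u\in N^{5R}(v)}Y_u\le y_v\le\max_{u\in V}Y_u.
\]
By a union bound, the right side exceeds $\log_2(8W)$ with probability at most $1/8$.

Let $a=w(N^{5R}(v))$. The left side can be below $\log_2(a/8)$ only if $a>8$. In that case, let $j$ be the least integer with $2^j\ge a/8$. Then $2^j<a/4$, so the probability of this event is $(1-2^{-j})^a\le e^{-4}$. A Chernoff bound over the $k$ trials gives $a/8\le2^{\bar y_v}\le8W$ with high probability.
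\end{proof}

From now on we condition on rates that satisfy Lemma~\ref{lem:rates}.

\begin{lemma}\label{lem:regions}
The regions are mutually non-adjacent. With high probability, every $r_u$ is below $R$, and Phase 1 can be carried out in $O(K)$ rounds.
\end{lemma}
\begin{proof}
If two undeleted vertices are adjacent, then each lies in the ball of the other's owner. Hence their owners coincide.

Every $v\in N^R(u)$ satisfies $N^R(u)\subseteq N^{5R}(v)$. The expected number of tokens in $N^R(u)$ is therefore at most $8K$, and with high probability there are at most $16K$ for every $u$. In that case Lemma~\ref{lem:source} tells $u$ in $O(K)$ rounds which radii below $R$ are admissible, and at least $K$ of them are. The probability of passing $K$ admissible radii is at most $e^{-k}$.

To find the owners, let $f_j(v)$ be the largest identifier of a vertex $u$ with $r_u-\dist(u,v)\ge j$, if there is one. This is the maximum of the values $f_{j+1}(x)$ over the neighbors $x$ of $v$, together with the identifier of $v$ if $r_v\ge j$. We can thus compute $f_R,f_{R-1},\dots,f_0$ in one round each, sending $\theta_u$ along with the identifier of $u$. The owner of $v$ is $f_0(v)$, and $v$ is deleted exactly when $f_1(v)\ne f_0(v)$.
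\end{proof}

\begin{lemma}\label{lem:D1}
Each vertex lies in $D_1$ with probability at most $\eps$, and $w(D_1)\le10\eps W$ with probability at least $1-e^{-k}$.
\end{lemma}
\begin{proof}
Process the vertices $u$ in decreasing order of identifiers, and for each $u$ process the radii $r=0,1,\dots,r_u$. Step $(u,r)$ reveals the tokens on the layer at distance exactly $r$ from $u$, and then reveals whether $u$ stops. We ignore steps whose layer is empty.

Let $F$ be the set of vertices in this layer that were in no earlier layer. Every vertex belongs to exactly one such set $F$. Its owner is the corresponding $u$, and it is deleted exactly when that step stops.

The set $F$ is determined by the history, and its tokens have not yet been revealed. Stopping requires that $F$ hold no token, so it has conditional probability at most
\[
\eps\prod_{v\in F}e^{-\theta_vw(v)}\le\eps e^{-\theta w(F)}.
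\]
This proves the first claim. Lemma~\ref{lem:exposure} with $a_i=w(F)$ gives $w(D_1)\le2\eps W+k/\theta\le10\eps W$, except with probability $e^{-k}$.
\end{proof}

We now also condition on an outcome of Phase 1 in which all radii are below $R$.

\begin{lemma}\label{lem:select}
With high probability, every region accepts one of the $k$ runs, and Phases 2 and 3 can be carried out in $O(K)$ rounds.
\end{lemma}
\begin{proof}
Fix the tokens. By Lemma~\ref{lem:EN} and Markov's inequality, a region accepts each run independently with probability at least $1/2$. This proves the first claim. Phase 2 takes $O(T+k)=O(K)$ rounds, with $2k$ bits per message.

For Phase 3, fix a vertex $x$. If $v\in N^{2R}(x)$ has owner $u$, then $N^{2R}(x)\subseteq N^{5R}(u)$. By Lemma~\ref{lem:rates}, the expected number of tokens in $N^{2R}(x)$ is at most $8K$. With high probability there are at most $16K$ for every $x$.

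Apply Lemma~\ref{lem:source} in $G$ with $d=2R$ and $\sigma=16K$. Each token holder announces its owner, its number of tokens, and $k$ bits indicating which runs deleted it. A region has weak diameter at most $2R$, so all its vertices hear from all its token holders and select the same run.
\end{proof}

For the next lemma, we extend the runs to an infinite independent sequence, so that every region adopts a run. By Lemma~\ref{lem:select}, with high probability this changes nothing.

\begin{lemma}\label{lem:D2}
Each vertex lies in $D_2$ with probability at most $6\eps$, and $w(D_2)\le36\eps W$ with probability at least $1-e^{-k}$.
\end{lemma}
\begin{proof}
Fix a region $C$, and let $\mathcal A$ be the event that it accepts run 1. Given the tokens, the adopted run is distributed as run 1 conditioned on $\mathcal A$, an event of probability at least $1/2$. Hence every non-negative function $f$ satisfies
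\begin{equation}\label{eq:adopt}
\E[f(D_2\cap C)]\le2\,\E[f(D^{(1)}\cap C)\mathbf 1_{\mathcal A}].
\end{equation}
This gives the first claim.

Put $x=\theta_Cw(D^{(1)}\cap C)$ and $y=\theta_Cw(C)$. Given run 1, the counts $z(D^{(1)}\cap C)$ and $z(C\setminus D^{(1)})$ are independent Poisson variables with means $x$ and $y-x$. Since $\eps\le1/25$,
\begin{align*}
\Pr[\mathcal A\mid D^{(1)}]&\le\E\bigl[e^{6\eps z(C)-z(D^{(1)}\cap C)}\bigm|D^{(1)}\bigr]\\
&=\exp\bigl(x(e^{6\eps-1}-1)+(y-x)(e^{6\eps}-1)\bigr)\le e^{-x/2+7\eps y}.
\end{align*}
By \eqref{eq:adopt} and $\E[x]\le3\eps y$,
\[
\E\bigl[e^{\theta_Cw(D_2\cap C)/2}\bigr]\le1+2e^{7\eps y}\,\E[1-e^{-x/2}]\le1+3\eps y\,e^{7\eps y}\le e^{10\eps y}.
\]
As $\theta\le\theta_C$, Jensen's inequality gives $\E[e^{\theta w(D_2\cap C)/2}]\le e^{10\eps\theta w(C)}$. Different regions behave independently, so $\E[e^{\theta w(D_2)/2}]\le e^{10\eps\theta W}$. By Markov's inequality, $w(D_2)\le20\eps W+2k/\theta\le36\eps W$, except with probability $e^{-k}$.
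\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:congest}]
Give every step the fixed budget of $O(K)$ rounds established above, with messages of $O(k)$ bits. A vertex that cannot complete a step outputs arbitrarily. For a suitable $k$, the total error probability is at most $\nn^{-c}\le\eps$.

The regions are non-adjacent, and each region adopts a single run. The final clusters are thus non-adjacent and have spanning trees of depth at most $T$. By Lemmas~\ref{lem:D1} and \ref{lem:D2}, the deleted weight is at most $46\eps W$, and each vertex is deleted with probability at most $8\eps$.
\end{proof}

\section{Low-Diameter Decompositions with Small Error}\label{sec:local}

We derive Theorem~\ref{thm:local} from the following statement, which we will also use for ILPs.

\begin{theorem}\label{thm:volume}
In $O(\Lambda)$ $\LOCAL$ rounds, with probability at least $1-\delta$, one can compute a partition of $V$ that has volume at most $(1+\eps)W$ and whose parts have weak diameter $O(\Lambda)$.
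\end{theorem}

In this section we use new parameters. For a sufficiently large constant $c_1$, put
\[
m:=\lceil\log_2(10\nn/\delta)\rceil,\quad h:=\lceil\log_2(6m^3)\rceil,\quad R:=\Bigl\lceil\frac{c_1(\log\nn+h^5)}{\eps}\Bigr\rceil,\quad s:=\frac R{3h}.
\]
Then $R=O(\Lambda)$. Identifiers have $3m$ bits. All distances are measured in $G$.

\subsection{The Algorithm}

\subsubsection{Preparation for Sampling}

Each vertex $v$ of positive weight becomes a \emph{centre} with probability $1-\exp(-m^2w(v)/w(N^{36R}(v)))$. Let $S$ be the set of centres. A vertex is \emph{light} if it has no centre within distance $R$.

Each centre draws a sequence of $m$ independent uniform values from $\{1,\dots,6m^2\}$. It finds the first position at which its value differs from those of all other centres within distance $18R$. Its \emph{color} consists of this position and this value, written as a string of $h$ bits.

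\subsubsection{Phase 1}

Let $J:=\lceil2\eps^{-1}\ln\nn\rceil+1$. For a light vertex $u$ and $1\le2j+1\le R$, let $L_j(u)$ be the set of vertices at distance $2j$ or $2j+1$ from $u$. This layer is \emph{admissible} if $w(L_j(u))\le\eps\,w(N^R(u))$. Fewer than $1/\eps$ layers are inadmissible, so at least $J$ are admissible.

The vertex $u$ scans its admissible layers in increasing order. At each of the first $J-1$ it stops with probability $\eps$. If it reaches the $J$th, it makes a \emph{forced stop}. Let $j_u$ be the index of the layer at which it stops.

A vertex $v$ joins the part $P_u$, where $u$ is the light vertex of largest identifier with $\dist(u,v)\le2j_u$. Let $U$ be the set of vertices for which no such $u$ exists. No vertex of $U$ is light.

\subsubsection{Phase 2}

This phase partitions $U$ deterministically. If $U$ is empty, there is nothing to do.

\paragraph{The pseudometric.}
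Consider the following experiment from \cite{CKR}. Choose a uniform real $r\in[R,2R]$ and a uniformly random order of $S$. For $v\in U$, let $c(v)$ be the first centre within distance $r$ of $v$. The algorithm does not perform this experiment; it only computes expectations. For $a\in S$ and $v,v'\in U$, define
\[
\phi_a(v):=\E\bigl[\min\{\dist(c(v),a),7R\}\bigr],\qquad\rho(v,v'):=\max_{a\in S}|\phi_a(v)-\phi_a(v')|.
\]
Then $\rho$ satisfies the triangle inequality. Since $\dist(v,c(v))\le2R$, the minimum above always equals $7R$ when $a\notin N^{9R}(v)$. In particular, $\rho(v,v')$ is determined by the radius-$O(R)$ neighborhoods of $v$ and $v'$.

\paragraph{Splitting.}
For a bit string $p$, let $S_p$ be the set of centres whose color begins with $p$. We construct sets $C_p\subseteq U$, beginning with $C_p=U$ for the empty string, such that
\begin{equation}\label{eq:inv}
\dist(v,S_p)\le b_p:=R+|p|R/h\qquad\text{for all }v\in C_p.
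\end{equation}
For $|p|<h$, we split $C_p$ as follows. Put
\[
A:=\{v\in C_p:\dist(v,S_{p0})\le b_p\},\qquad Z:=\{v\in C_p:b_p<\dist(v,S_{p0})\le b_p+R/h\}.
\]
For $Y\subseteq Z$, let $g(Y)$ be the total weight of the vertices $x\in V$ for which $N^1(x)$ meets both $A\cup Y$ and $C_p\setminus(A\cup Y)$. Call $Y$ \emph{safe} if its $\rho$-diameter is at most $s$ and $g(Y)\le g(Y')$ for all $Y'\subseteq Y$. Let $X$ be the union of all safe sets, and put
\[
C_{p0}:=A\cup X,\qquad C_{p1}:=C_p\setminus C_{p0}.
\]
Property \eqref{eq:inv} is preserved, because every vertex of $C_p\setminus A$ is within distance $b_p$ of $S_{p1}$.

When $|p|=h$, every vertex of $C_p$ has a centre of color $p$ within distance $2R$. We group the vertices of $U$ by this centre. These groups and the non-empty sets $P_u$ form the output partition.

\subsection{Analysis}

\begin{lemma}\label{lem:centres}
With probability at least $1-4n2^{-m}$, the identifiers are distinct, centres within distance $18R$ of each other have different colors, and every light vertex $u$ has $w(N^R(u))\le W/m$.
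\end{lemma}
\begin{proof}
The identifiers collide with probability at most $2^{-m}$. A ball of weight greater than $W/m$ contains no centre with probability at most $e^{-m}$.

Every $v\in N^{18R}(x)$ satisfies $N^{18R}(x)\subseteq N^{36R}(v)$, so the expected number of centres in $N^{18R}(x)$ is at most $m^2$. By a Chernoff bound, there are more than $3m^2$ with probability at most $e^{-m^2}$. If this happens for no $x$, then each position of a centre's sequence has a conflict with probability at most $1/2$. The centre thus obtains a color except with probability $2^{-m}$. The coloring rule ensures that nearby centres obtain different colors. A union bound finishes the proof.
\end{proof}

We condition on the event of Lemma~\ref{lem:centres}. In particular, every ball of radius $9R$ contains at most $2^h$ centres.

\begin{lemma}\label{lem:light}
With probability at least $1-2\cdot2^{-m}$, the family consisting of $U$ and the sets $P_u$ has volume at most $(1+8\eps)W$.
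\end{lemma}
\begin{proof}
Process the light vertices $u$ in decreasing order of identifiers, and for each $u$ process the layers $j=0,\dots,j_u$. Initially all vertices are unsettled. In step $(u,j)$, let $F$ be the set of unsettled vertices in $L_j(u)$. If $u$ stops, each vertex of $F$ is \emph{charged} once. Otherwise, each vertex of $F$ becomes \emph{settled}.

If $u$ settles $x$, then $N^1(x)\subseteq N^{2j_u}(u)$, so $N^1(x)$ meets neither $U$ nor any later part. If $x$ is still unsettled when $u$ begins and $P_u$ meets $N^1(x)$, then $\dist(u,x)\le2j_u+1$, so $u$ charges or settles $x$. Hence the number of sets meeting $N^1(x)$ is at most one plus the number of charges to $x$.

Put $\theta=m/(\eps W)$. An admissible layer has weight at most $1/\theta$. Every step other than a forced stop therefore stops with conditional probability at most $e\eps\cdot e^{-\theta w(F)}$. Each vertex is settled at most once, so Lemma~\ref{lem:exposure} applies to these steps with $\gamma=e\eps$. Their charges have total weight at most $2e\eps W+m/\theta\le7\eps W$, except with probability $e^{-m}$.

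Each light vertex makes a forced stop independently, with probability $(1-\eps)^{J-1}\le\nn^{-2}$. There are at least $m$ forced stops with probability at most $(n\nn^{-2})^m\le2^{-m}$. Otherwise their charges have total weight at most $m/\theta=\eps W$.
\end{proof}

We turn to Phase 2, starting with the properties of $\rho$.

\begin{lemma}\label{lem:rho}
Let $x\in V$ and $B=N^3(x)\cap U$.
\begin{enumerate}
\item The map $c$ is non-constant on $B$ with probability at most $12h/R$.
\item The $\rho$-diameter of $B$ is at most $84h$.
\item If $v,v'\in U$ and $\rho(v,v')\le R$, then $\dist(v,v')\le7R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is the argument of \cite{CKR}. Assume $B\ne\emptyset$, and list the at most $2^h$ centres within distance $2R$ of $B$ as $u_1,u_2,\dots$, in order of distance from $B$. Suppose $c$ is non-constant on $B$, and let $u_j$ be the first centre in the random order whose ball of radius $r$ meets $B$. This ball does not contain $B$, so $0\le r-\dist(u_j,B)<6$. Also, $u_j$ precedes $u_1,\dots,u_{j-1}$. These two independent events have joint probability at most $6/(Rj)$. Summing over $j$ gives at most $6(1+h\ln2)/R\le12h/R$.

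The second claim follows because $\phi_a$ is the expectation of a variable with values in $[0,7R]$.

For the third, choose $a\in S$ with $\dist(v,a)\le R$. Then $\phi_a(v)\le3R$, and so $\phi_a(v')\le4R$. Since $\phi_a(v')\ge\min\{\dist(v',a)-2R,\,7R\}$, we get $\dist(v',a)\le6R$.
\end{proof}

The next lemma is the key to the section. Its partition is used only in the analysis.

\begin{lemma}\label{lem:maurey}
There is a random partition $\mathcal Q$ of $U$ into parts of $\rho$-diameter at most $s$ such that $\E[\mu_{\mathcal Q}(x)]\le1+O(h^4/R)$ for every $x\in N^1(U)$.
\end{lemma}
\begin{proof}
In one \emph{trial}, draw $q:=(84h)^2(h+2)/2$ independent copies $c_1,\dots,c_q$ of the map $c$, and an independent uniform threshold $\tau\in[s/4,s/2]$. Define
\[
\mathrm{err}(v):=\max_{a\in S}\Bigl|\phi_a(v)-\frac1q\sum_{i=1}^q\min\{\dist(c_i(v),a),7R\}\Bigr|,
\]
and call $v$ \emph{accurate} if $\mathrm{err}(v)\le\tau$. Only the at most $2^h$ centres in $N^{9R}(v)$ contribute to the maximum. As $(s/4)/(7R)=1/(84h)$, Hoeffding's inequality gives
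\[
\Pr[\mathrm{err}(v)>s/4]\le2^{h+1}\exp\bigl(-2q/(84h)^2\bigr)=2^{h+1}e^{-(h+2)}\le1/2.
\]
A \emph{cell} is the set of accurate vertices with a given tuple $(c_1(v),\dots,c_q(v))$. The vertices of a cell have the same empirical averages, so the cell has $\rho$-diameter at most $2\tau\le s$. The \emph{core} of a cell $\Gamma$ is $\{v\in\Gamma:N^2(v)\cap U\subseteq\Gamma\}$.

Fix $x\in N^1(U)$, and put $H=N^1(x)\cap U$ and $B=N^3(x)\cap U$. Any two vertices of $H$ are within distance $2$, so $H$ meets at most one core. Call the trial \emph{uniform} if all vertices of $B$ have the same tuple and are either all accurate or all inaccurate. When the tuples agree, the values of $\mathrm{err}$ on $B$ differ by at most $84h$, by Lemma~\ref{lem:rho}. The trial is therefore non-uniform with probability at most
\[
\beta:=\frac{12hq}R+\frac{84h}{s/4}=O(h^4/R).
\]
In a uniform trial, $H$ lies in a core if $B$ is accurate, and meets no core otherwise. So $H$ lies in a core with probability at least $1/2-\beta\ge1/4$. It meets a core without lying in it with probability at most $\beta$.

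Repeat independent trials, and assign each vertex to the first core that contains it. Almost surely this defines a partition $\mathcal Q$ of $U$. Consider the first trial in which $H$ lies in a core. The number $\mu_{\mathcal Q}(x)-1$ is at most the number of earlier trials in which $H$ meets a core, and this has expectation at most $4\beta$.
\end{proof}

\begin{lemma}\label{lem:split}
Every split satisfies $w(N^1(C_{p0}))+w(N^1(C_{p1}))\le(1+O(h^4/R))\,w(N^1(C_p))$.
\end{lemma}
\begin{proof}
Put $W_p=w(N^1(C_p))$. The left side equals $W_p+g(X)$, so we must bound $g(X)$.

First choose a uniform $\xi\in[b_p,b_p+R/h]$, and consider the set $\{v\in Z:\dist(v,S_{p0})\le\xi\}$. Distances to $S_{p0}$ vary by at most $2$ on $N^1(x)$, so $x$ contributes to the value of $g$ with probability at most $2h/R$. Hence some $X^*\subseteq Z$ has $g(X^*)\le(2h/R)W_p$.

Next, by Lemma~\ref{lem:maurey}, fix a partition $\mathcal Q=\{Q_1,Q_2,\dots\}$ of $U$ with parts of $\rho$-diameter at most $s$ and
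\[
\Delta:=\sum_{x\in N^1(C_p)}w(x)(\mu_{\mathcal Q}(x)-1)=O(h^4/R)\,W_p.
\]
Let $Y_i$ minimize $g$ among the subsets of $Z\cap Q_i$. The sets $Y_i$ are safe and pairwise disjoint.

The function $g$ is submodular, since it is obtained from a hypergraph cut function by fixing the vertices outside $Z$. For a safe set $Y$ and any $I\subseteq Z$, this gives
\[
g(I\cup Y)\le g(I)+g(Y)-g(I\cap Y)\le g(I).
\]
We can obtain $X$ from $\bigcup_iY_i$ by adding safe sets one at a time, so $g(X)\le g(\bigcup_iY_i)$. Using submodularity and disjointness, and then the choice of $Y_i$, we get
\[
g(X)-g(\emptyset)\le\sum_i\bigl(g(Y_i)-g(\emptyset)\bigr)\le\sum_i\bigl(g(X^*\cap Q_i)-g(\emptyset)\bigr).
\]
Compare the last sum with $g(X^*)-g(\emptyset)$, one vertex $x\in N^1(C_p)$ at a time. If $\mu_{\mathcal Q}(x)=1$, then $x$ contributes equally to both. Otherwise it contributes at most $\mu_{\mathcal Q}(x)w(x)$ to the sum and at least $-w(x)$ to $g(X^*)-g(\emptyset)$. The difference is at most $3(\mu_{\mathcal Q}(x)-1)w(x)$. Therefore $g(X)\le g(X^*)+3\Delta=O(h^4/R)\,W_p$.
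\end{proof}

\begin{lemma}\label{lem:locality}
Phase 2 can be carried out in $O(R)$ rounds.
\end{lemma}
\begin{proof}
The \emph{level-$i$ label} of $v\in U$ is the string $p$ of length $i$ with $v\in C_p$. Given this label, $v$ finds its next one by testing whether it lies in $A$ or in a safe set.

A safe set $Y$ containing $v$ lies within $\rho$-distance $s$ of $v$. For $Y'\subseteq Y$, the difference $g(Y)-g(Y')$ involves only vertices $x$ for which $N^1(x)$ meets $Y$. It therefore depends only on the labels of vertices of $U$ within graph distance $2$ of $Y$. By Lemma~\ref{lem:rho}, these are within $\rho$-distance $s+84h\le2s$ of $v$. So the level-$(i+1)$ label of $v$ is determined by the level-$i$ labels within $\rho$-distance $2s$, together with the input to Phase 2 in $N^{O(R)}(v)$.

Consequently, $v$ can find its final label by computing, for $i=0,\dots,h$, the level-$i$ labels of all vertices within $\rho$-distance $2(h-i)s$. Since $2hs\le R$, Lemma~\ref{lem:rho} places all these vertices in $N^{7R}(v)$. Collecting $N^{O(R)}(v)$ once is thus enough.
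\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
The preparation and Phase 1 take $O(R)$ rounds, and so does Phase 2 by Lemma~\ref{lem:locality}. Every part has weak diameter at most $4R$.

By Lemma~\ref{lem:split} and the choice of $R$, the sets $C_p$ with $|p|=h$ have volume at most
\[
(1+O(h^4/R))^h\,w(N^1(U))\le(1+\eps)\,w(N^1(U)).
\]
Centres of the same color are more than $18R$ apart. Hence no set $N^1(x)$ meets two groups inside the same $C_p$, and the final grouping does not change the volume. With Lemma~\ref{lem:light}, the total volume is at most $(1+\eps)(1+8\eps)W$. The error probability is at most $6n2^{-m}\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Compute the partition $\PP$ of Theorem~\ref{thm:volume} and delete every $x$ with $\mu_\PP(x)\ge2$. This deletes weight at most $\eps W$ and leaves the parts non-adjacent. By Lemma~\ref{lem:EN} and averaging, the subgraph induced by the rest of each part has a strong $(3\eps,2T)$ decomposition. The part finds one by exhaustive search in $O(\Lambda)$ rounds.
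\end{proof}

\section{Packing and Covering Problems}\label{sec:ilp}

In this section we prove Theorem~\ref{thm:ilp}. We identify a solution with the set of variables that it sets to $1$, and we let $w$ be the objective weights.

\subsection{The Algorithm}

For a partition $\PP$ of $V$, define a solution $\Sol(\PP)$ as the union of the following choices over all $C\in\PP$. Ties are broken by identifiers.
\begin{itemize}
\item For packing, choose a feasible solution of maximum weight contained in $C^\circ:=\{v\in C:N^1(v)\subseteq C\}$.
\item For covering, choose a subset of $N^1(C)$ of minimum weight that satisfies all constraints having a variable in $C$.
\end{itemize}
If the parts have weak diameter at most $d$, this takes $O(d+1)$ rounds.

Fix the identifiers. Let $\PP_0$ be the random partition produced by Phase 1 of Section~\ref{sec:local} when all vertices are declared light and all layers admissible. Its parts have weak diameter $O(J)=O(\frac{\log n}{\eps})$. Each vertex $x$ computes
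\[
w'(x):=w(x)\cdot\Pr[x\in\Sol(\PP_0)]
\]
exactly, by enumerating the finitely many outcomes of the random choices in $N^{O(J)}(x)$. We then apply Theorem~\ref{thm:volume} with weights $w'$ to obtain a partition $\PP$, and we output $\Sol(\PP)$.

\subsection{Analysis}

\begin{lemma}\label{lem:sol}
For every partition $\PP$, the solution $\Sol(\PP)$ is feasible. For every feasible solution $I$, its weight is at least $\sum_{x\in I}w(x)(2-\mu_\PP(x))$ for packing, and at most $\sum_{x\in I}w(x)\mu_\PP(x)$ for covering.
\end{lemma}
\begin{proof}
The variables of a constraint form a clique. For packing, each constraint therefore meets at most one set $C^\circ$, so the union is feasible. The set $I\cap C^\circ$ is a candidate for $C$, and these candidates together contain every $x\in I$ with $\mu_\PP(x)=1$.

For covering, each constraint is satisfied by the choice of some part, and adding variables keeps it satisfied. The set $I\cap N^1(C)$ is a candidate for $C$. Summing over $C$ gives the bound.
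\end{proof}

\begin{lemma}\label{lem:base}
Every vertex $x$ has $\E[\mu_{\PP_0}(x)]\le1+3\eps$.
\end{lemma}
\begin{proof}
Use the charging argument of Lemma~\ref{lem:light}. An unforced step with $x\in F$ charges $x$ with probability $\eps$ and settles it otherwise. The expected number of such charges is at most $\eps/(1-\eps)\le2\eps$. The expected number of forced stops is at most $n\nn^{-2}\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ilp}]
Apply Lemma~\ref{lem:sol} to $\PP_0$ with $I$ optimal. By Lemma~\ref{lem:base}, the number $w'(V)=\E[w(\Sol(\PP_0))]$ is at least $(1-3\eps)\OPT$ for packing and at most $(1+3\eps)\OPT$ for covering.

Suppose Theorem~\ref{thm:volume} succeeds, so that $\sum_xw'(x)\mu_\PP(x)\le(1+\eps)w'(V)$. Keep $\PP$ fixed, apply Lemma~\ref{lem:sol} with $I=\Sol(\PP_0)$, and average over $\PP_0$. For packing we obtain
\[
w(\Sol(\PP))\ge\sum_xw'(x)(2-\mu_\PP(x))\ge(1-\eps)(1-3\eps)\OPT,
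\]
and for covering we obtain
\[
w(\Sol(\PP))\le\sum_xw'(x)\mu_\PP(x)\le(1+\eps)(1+3\eps)\OPT.
\]
The algorithm takes $O(\Lambda)$ rounds. It errs only if the identifiers collide or Theorem~\ref{thm:volume} fails. Running it with $\delta/2$ in place of $\delta$ completes the proof.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:open}

Theorem~\ref{thm:congest} is optimal in both rounds and diameter. Theorems~\ref{thm:local} and \ref{thm:ilp} show that, in $\LOCAL$, the optimal round complexity allows an error probability far below any inverse polynomial.

We have not settled whether $O(\frac{\log n}{\eps})$ rounds suffice deterministically, which was also asked in \cite{CL}. Lowering the exponent $5$ in Theorem~\ref{thm:local} to $1$ would settle it for unit weights. One could then take $\delta=2^{-\Theta(\nn^2)}$ and fix the random bits of each identifier by a union bound over all networks, as in \cite{CKP}. We do not claim that the exponent $5$ is tight.

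It is also open whether our two improvements can be combined, that is, whether $O(\frac{\log n}{\eps})$ $\CONGEST$ rounds suffice for the error probability of Theorem~\ref{thm:local}.

\begin{thebibliography}{99}
\small
\bibitem{AGLP} B. Awerbuch, A. Goldberg, M. Luby, and S. Plotkin. Network decomposition and locality in distributed computation. FOCS 1989.
\bibitem{CKR} G. C\u{a}linescu, H. Karloff, and Y. Rabani. Approximation algorithms for the 0-extension problem. SODA 2001.
\bibitem{CKP} Y.-J. Chang, T. Kopelowitz, and S. Pettie. An exponential separation between randomized and deterministic complexity in the LOCAL model. FOCS 2016.
\bibitem{CL} Y.-J. Chang and Z. Li. The complexity of distributed approximation of packing and covering integer linear programs. PODC 2023. Full version: arXiv:2305.01324.
\bibitem{CS} Y.-J. Chang and T. Saranurak. Improved distributed expander decomposition and nearly optimal triangle enumeration. PODC 2019.
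\bibitem{Coh} E. Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. Syst. Sci.} 55(3), 1997.
\bibitem{CR} X. Coiteux-Roy et al. No distributed quantum advantage for approximate graph coloring. STOC 2024. arXiv:2307.09444.
\bibitem{EN} M. Elkin and O. Neiman. Distributed strong diameter network decomposition. PODC 2016.
\bibitem{FM} P. Flajolet and G. N. Martin. Probabilistic counting algorithms for data base applications. \emph{J. Comput. Syst. Sci.} 31(2), 1985.
\bibitem{GG} M. Ghaffari and C. Grunau. Near-optimal deterministic network decomposition and ruling set, and improved MIS. FOCS 2024.
\bibitem{GGHIR} M. Ghaffari, C. Grunau, B. Haeupler, S. Ilchi, and V. Rozho\v{n}. Improved distributed network decomposition, hitting sets, and spanners, via derandomization. SODA 2023.
\bibitem{GK} M. Ghaffari and F. Kuhn. On the use of randomness in local distributed graph algorithms. PODC 2019.
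\bibitem{GKM} M. Ghaffari, F. Kuhn, and Y. Maus. On the complexity of local distributed graph problems. STOC 2017.
\bibitem{LP} C. Lenzen and D. Peleg. Efficient distributed source detection with limited bandwidth. PODC 2013.
\bibitem{LS} N. Linial and M. Saks. Low diameter graph decompositions. \emph{Combinatorica} 13(4), 1993.
\bibitem{MPX} G. Miller, R. Peng, and S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.
\bibitem{Pis} G. Pisier. Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, 1980--1981.
\bibitem{RG} V. Rozho\v{n} and M. Ghaffari. Polylogarithmic-time deterministic network decomposition and distributed derandomization. STOC 2020.
\bibitem{Top} D. Topkis. Minimizing a submodular function on a lattice. \emph{Oper. Res.} 26(2), 1978.
\end{thebibliography}

\appendix

\section{A Concentration Bound}

\begin{proof}[Proof of Lemma~\ref{lem:exposure}]
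Fix the history before step $i$. Put $x=\theta a_i$, and let $p\le\gamma e^{-x}$ be the probability of stopping. Then
\[
pe^x+(1-p)e^{-2\gamma x}\le e^{-2\gamma x}+\gamma\bigl(1-e^{-(1+2\gamma)x}\bigr)\le e^{-2\gamma x}+\gamma(1-e^{-2x})\le1,
\]
where the last inequality uses the concavity of $z\mapsto1-e^{-z}$. Let $Y$ be the sum of $a_i$ over passing steps. Multiplying over the steps gives $\E[e^{\theta X-2\gamma\theta Y}]\le1$. Since $Y\le W$, Markov's inequality proves the lemma.
\end{proof}

\section{The Elkin--Neiman Algorithm with Two-Bit Messages}

\begin{proof}[Proof of Lemma~\ref{lem:EN}]
Each vertex $u$ draws a non-negative integer $g_u$ with $\Pr[g_u\ge j]=(1-\eps)^j$, and sets its start time to $s_u:=T-\min\{g_u,T\}$. Define
\[
A_t(v):=\{u:s_u+\dist(u,v)\le t\},\qquad t(v):=\min\{t:A_t(v)\ne\emptyset\}.
\]
Then $0\le t(v)\le T$, and the values $t(\cdot)$ of neighbors differ by at most $1$. If $A_{t(v)+1}(v)=\{u\}$ for a single vertex $u$, then $v$ joins the cluster with leader $u$. Otherwise $v$ is deleted. The outcome on a connected component depends only on the choices made in it.

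\paragraph{Clusters.}
Let $x$ and $v$ be adjacent clustered vertices with $t(x)\le t(v)$. The leader of $x$ lies in $A_{t(v)+1}(v)$, so they have the same leader.

If $v$ has leader $u\ne v$, then the next vertex on a shortest path to $u$ has arrival time $t(v)-1$. Every neighbor $x$ with $t(x)=t(v)-1$ satisfies $A_{t(x)+1}(x)\subseteq A_{t(v)+1}(v)=\{u\}$, so it is in the same cluster. Choosing any such neighbor as parent gives a spanning tree of depth at most $T$.

\paragraph{Probability of deletion.}
Some $g_u$ exceeds $T$ with probability at most $n(1-\eps)^T\le\eps$. Consider the process without the cap $T$, and fix $v$. For $u$ in its component, put $m_u=g_u-\dist(u,v)$ and $M_u=\max_{u'\ne u}m_{u'}$. The vertex $v$ is clustered exactly when $m_u\ge M_u+2$ for some $u$, and these events are disjoint. For every integer $j$ we have $\Pr[g_u\ge j+2]\ge(1-\eps)^2\Pr[g_u\ge j]$. Hence
\[
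\sum_u\Pr[m_u\ge M_u+2]\ge(1-\eps)^2\sum_u\Pr[m_u\ge M_u]\ge1-2\eps.
\]
With the cap, $v$ is therefore deleted with probability at most $3\eps$.

\paragraph{Implementation.}
First, each vertex $v$ wakes up at time $s_v$ or one round after a neighbor wakes up, whichever is earlier, and announces this with one bit. It thus learns $t(v)$ and the values $t(x)$ of its neighbors.

Give each vertex a $2b$-bit string consisting of its identifier followed by the complement of its identifier. Let $O_t(v)$ be the bitwise OR of the strings of the vertices in $A_t(v)$. The set $A_t(v)$ is a singleton exactly when $O_t(v)$ has $b$ ones, and in that case $O_t(v)$ identifies its element.

Each vertex $v$ computes $O_t(v)$ only for $t\in\{t(v),t(v)+1\}$. This string is the OR of the strings $O_{t-1}(x)$ over its neighbors $x$, together with its own string if $s_v\le t$. Since $t-1\le t(x)+1$, each $O_{t-1}(x)$ is either zero or one of the two strings computed by $x$.

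In a second stage, $v$ sends bit $i$ of $O_t(v)$ in round $t+i$, having received the bits it needs in round $t+i-1$. This uses at most two bits per message and finishes within $T+2b+1$ rounds.
\end{proof}

\end{document}
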